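\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Tokens without Oracles: What Monetary Policy Can and Cannot Implement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study a repeated auction run by a protocol that issues its own tokens but cannot observe their dollar price. I characterize the facts that such a protocol can verify, and the securities that it can issue, in every equilibrium. The only obstacle is that a high probability of an event cannot be told apart from a high token value in that event. One protocol, which needs no knowledge of the demand process, verifies everything else and earns almost the revenues of the optimal dollar auction. I then determine how stable a coin can be. Its smallest expected log loss against the risk-free asset is the sum of an entropy term and the redundancy of a data-compression problem. An exact stablecoin exists when demand shocks are transitory. Over $T$ periods, the loss is of order $\log T$ under unknown Markov growth and of order $T$ under hidden permanent shocks.
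\end{abstract}

\section{Introduction}

A blockchain protocol pays and charges its participants in tokens of its own making, so the rule governing their supply is part of the mechanism. Canidio (2023a) develops this view for a repeated auction. He shows that burning the tokens received as payment reproduces a sale of equity, and he compares tokens with other securities. In his model, payments are quoted in dollars and converted into tokens at the market price. Bids could be quoted in tokens instead, but a reserve price, or any rule that depends on dollar revenues, would still need the conversion.

An actual protocol cannot make this conversion by itself. It observes token balances and messages, and nothing else. In practice the exchange rate comes from an \emph{oracle}, a party trusted to report it. The oracle can be replaced by a vote that rewards agreement, but then agreement on a false price is also an equilibrium. Which monetary policies remain available when nobody is trusted? In particular, can a protocol issue a stablecoin? The second question goes back at least to Buterin (2014).

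I answer both questions in a repeated private-value auction whose demand follows a general stochastic process. A protocol may issue several tokens, mint and burn them by any rule, pay agents for their reports, and observe the exchange rates among its own tokens. Dollar prices are determined in equilibrium. I require the intended outcome in \emph{every} equilibrium without bubbles.

The answer rests on an object that I call the \emph{relative state}. It records the distribution of today's valuations relative to tomorrow's expected valuation, together with value-weighted beliefs about tomorrow's relative state. I show that a fact can be verified if and only if it is determined by the history of relative states. A token can have a given return if and only if that return, divided by the cumulative surprise in demand, is determined by the same history.

The positive half of these results comes from a single construction. Its main difficulty is circular: truthful reports must be bought with tokens, whose value may depend on the reports and may be zero. I break the circle with an occasional sale that reveals one bit to the market. This sale fixes the dollar price of one token in every equilibrium, whatever the reporters do. Rewards in that token then elicit the relative state. The protocol also earns a fraction arbitrarily close to one of the revenues of the second-price auction with the optimal reserve, without knowing the distribution of valuations.

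The characterization turns the design of a stablecoin into a problem of prediction. The best coins correspond to forecasts of the relative state. A coin's expected log loss against the risk-free asset is the error of its forecast plus a hidden risk that no protocol removes. Three regimes follow.
\begin{itemize}
\item If demand shocks are transitory, one protocol issues an exact stablecoin in all such economies. No equilibrium has a broken peg or a collapse.
\item If demand growth follows an unknown $d$-state Markov chain, the best achievable loss over $T$ periods is asymptotically $\frac{d(d-1)}{2}\log T$.
\item If demand has a hidden random-walk component, the loss is at least linear in $T$, even for a designer who knows the economy.
\end{itemize}

\subsection*{Literature review}

The closest work on oracles is Garratt and Monnet (2023), who show that truthful reporting of a public event cannot be the unique equilibrium of a fully decentralized vote. Mueller-Frank and Xiong (2025) study robustness to failures of common knowledge and find that payments in an oracle-native coin are necessary for their notion of implementation. I ask a different question: \emph{which} events can be verified when the coin's value comes from the sale of a real good? To my knowledge, neither this characterization nor the resulting limits on stablecoins were known.

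Buterin (2014) discusses estimating a coin's price from on-chain variables such as fees. Bissias, Levine and Thibodeau (2019) estimate the relative price of two coins from mining activity. Sams (2014) proposed dividing a protocol's value between a coin and a share, as I do. Later theories of stablecoins, such as d'Avernas, Maurin and Vandeweyer (2022) and Molinet and Filos-Ratsikas (2026), ask whether a peg can be defended when the issuer observes the relevant dollar prices.

Several tools are borrowed. The relative state is a hierarchy in the sense of Mertens and Zamir (1985). Hierarchies determine what mechanisms can distinguish in Abreu and Matsushima (1992) and Bergemann, Morris and Takahashi (2017), and Chambers and Lambert (2021) elicit dynamic beliefs. In those papers the prizes have exogenous values. Schervish, Seidenfeld and Kadane (1990) explain how a state-dependent unit confounds probability and value. The role of permanent shocks parallels the recovery of beliefs from asset prices in Ross (2015) and Borovi\v{c}ka, Hansen and Scheinkman (2016). The long-horizon formula and the entropy measure that I use follow Alvarez and Jermann (2005). The link between betting and information is due to Kelly (1956), and the coding rate for Markov chains to Krichevsky and Trofimov (1981) and Davisson (1983). I also use binary lotteries (Roth and Malouf, 1979) and random prices (Becker, DeGroot and Marschak, 1964). Caillaud and Robert (2005) implement the optimal dollar auction for a seller who does not know the prior.

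\section{The model}

Time is $t=0,1,\dots$, and one perishable object is sold in each period. All agents are risk neutral in dollars, have ample cash, and discount at $\beta\in(0,1)$.

An \emph{economy} $e$ is a tree of nodes with root $h_0$. Each node $h$ has finitely many successors $h'$, reached with probabilities $P(h'|h)>0$, and carries an atomless distribution $F_h$. At node $h$, $n\geq2$ new bidders draw private valuations from $F_h$, independently of each other and of everything else. Let $\mu(h)$ be the mean of $F_h$, and let
\[
u(h)=\sum_{h'}P(h'|h)\,\mu(h')
\]
be tomorrow's expected valuation. I fix an arbitrary $K>1$ and assume throughout that $u>0$ and
\begin{equation}\label{eq:ass}
F_h\text{ is supported in }[u(h)/K,\;Ku(h)],\qquad \sum_t\beta^t\,\E[u(h_t)]<\infty .
\end{equation}
Bidders, investors and reporters know the economy. They observe the node $h_t$ and an independent uniform sunspot $\zeta_t$. The protocol observes neither. Its designer knows $n$, $\beta$, $K$, and a class $\cE$ containing the economy. The class may be a singleton.

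A \emph{protocol} has finitely many tokens, initially owned by a passive auctioneer. In each period it may consult finitely many new \emph{reporters}, who have no use for the object. It keeps a public \emph{ledger}. Its rules may be random and are Borel maps on standard Borel spaces. Period $t$ unfolds as follows.
\begin{itemize}
\item Bidders and reporters send sealed messages.
\item Using the ledger and these messages, the protocol allocates the object, assigns private token transfers of either sign, and publishes an announcement $y_t$. It may also make transfers to the previous period's reporters, and these may depend on the previous period's messages as well.
\item The ledger and $y_t$ determine the monetary policy $(A_t,M_t)$. Each unit of token $j$ carried into the period becomes the nonnegative bundle $A_t^j$. The vector $M_t$ lists the positive stocks to be carried out. The auctioneer's transfer balances the accounts.
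\item An anonymous competitive market opens at dollar prices $p_t\geq0$. Participants buy the tokens they owe and sell those they receive. Investors, who send no messages, end up holding $M_t$.
\item The ledger records $y_t$ and the relative prices of the tokens, that is, $p_t$ up to a positive factor.
\end{itemize}

The public history $H_t$ consists of $h_t$, the sunspots up to $t$, and the ledger up to $t-1$. An \emph{equilibrium} consists of Borel mixed strategies, which depend on $H_t$ and on a bidder's own valuation, and of Borel prices $p_t=p(H_t,y_t)$. The following must hold at every history, on or off the path.
\begin{itemize}
\item[(E1)] Each reporter, and each bidder at almost every valuation, maximizes the expected discounted dollar value of the object and transfers he receives. This expectation is finite for every message.
\item[(E2)] Investors break even: $p_t^j=\beta\,\E[p_{t+1}\cdot A^j_{t+1}\mid H_t,y_t]$ for every token $j$.
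\item[(E3)] There are no bubbles: $\beta^s\,\E[p_{t+s}\cdot M_{t+s}\mid H_t,y_t]\to0$ as $s\to\infty$.
\end{itemize}
A protocol is \emph{admissible} for $\cE$ if it has an equilibrium in every economy of $\cE$.

The \emph{return} of token $j$ is the discounted value of one dollar kept invested in it:
\[
N_t=\prod_{s=1}^t\frac{\beta\,p_s\cdot A_s^j}{p^j_{s-1}},
\]
where a factor with a zero denominator is set to zero. By (E2), $\E[N_t]\leq1$. The token is a \emph{stablecoin} if $N_t=1$ almost surely for all $t$, so that it earns the risk-free rate for sure. Holding a price fixed by rescaling everyone's balance does not qualify.

Some comments are useful. First, short-lived bidders and separate investors are one of the interpretations offered by Canidio (2023a). Section~\ref{sec:ext} lets reporters hold tokens. Second, (E3) excludes the bubbles studied in Canidio (2023b), but it allows zero prices, hyperinflations, and prices that react to sunspots or to past play. Third, sealed messages require confidential computation, which gives the protocol no outside information. Finally, the requirement that \emph{every} equilibrium deliver the outcome is essential. If one equilibrium were enough, a majority vote of three reporters would reveal the node.

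\section{Equilibrium}

I first describe what no protocol can learn. I then build a protocol that learns the rest.

\subsection{Economies that look alike}

A bet that pays one object's worth at $h'$ is attractive either because $h'$ is likely or because objects are valuable there. What matters is the product, so define the probabilities
\[
Q(h'|h)=P(h'|h)\,\frac{\mu(h')}{u(h)} .
\]
Write $P(h_t)$ and $Q(h_t)$ for the products along the path to $h_t$. Their ratio is the \emph{cumulative surprise}
\[
D_t=\frac{Q(h_t)}{P(h_t)}=\prod_{s=1}^t\frac{\mu(h_s)}{u(h_{s-1})}.
\]

The \emph{relative state} of a node is the sequence $\theta(h)=(\theta^0(h),\theta^1(h),\dots)$ defined as follows:
\begin{itemize}
\item $\theta^0(h)$ is the law of $v/u(h)$ when $v\sim F_h$;
\item for $k\geq1$, $\theta^k(h)$ is the law of $\theta^{<k}(h')=(\theta^0(h'),\dots,\theta^{k-1}(h'))$ when $h'\sim Q(\cdot|h)$.
\end{itemize}
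With $\Delta(X)$ the set of probability measures on $X$, these lie in the standard Borel spaces $\Theta^0=\Delta([1/K,K])$ and $\Theta^k=\Delta(\Theta^0\times\dots\times\Theta^{k-1})$. Let $\Theta=\prod_k\Theta^k$. This space does not depend on the economy. I write $\theta_t=\theta(h_t)$ and call $\gamma_t=(\theta_0,\dots,\theta_t)$ the \emph{relative history}. Let $m(\theta)$ be the mean of $\theta^0$, so that $m(\theta(h))=\mu(h)/u(h)$.

\begin{lemma}\label{lem:state}
(i) There is a Borel function $Q(\theta,\theta')\geq0$ with $\sum_{\theta'}Q(\theta,\theta')\leq1$ such that, in every economy, $Q(\theta(h),\theta')$ is the $Q(\cdot|h)$-probability that $\theta(h')=\theta'$.

(ii) For every bounded Borel $a\geq0$ on $\Theta^0$ there are Borel functions $a_j$ on $\Theta$ such that, in every economy,
\[
\E\big[u(h_{t+j})\,a(\theta^0_{t+j})\mid h_t\big]=u(h_t)\,a_j(\theta_t).
\]
\end{lemma}

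Taking $a=m$ gives $m_j(\theta_t)=\E[\mu(h_{t+j})|h_t]/u(h_t)$. The relative state therefore contains the whole term structure of expected demand, in units of $u(h_t)$. Part (i) implies that the nodes with relative history $\gamma_t$ have total $Q$-probability $Q(\gamma_t)=\prod_{s=1}^tQ(\theta_{s-1},\theta_s)$.

The next lemma shows that agents in one economy can behave as if they lived in any other economy with the same relative state. Tildes refer to that other economy.

\begin{lemma}[Imitation]\label{lem:imit}
Let $e$ and $\tilde e$ be economies, possibly equal, whose roots have the same relative state. Fix a protocol and an equilibrium in $\tilde e$. There is an equilibrium in $e$, with an associated random path $\tilde h_t$ in $\tilde e$, such that:
\begin{itemize}
\item[(i)] given $h_t$ with relative history $\gamma_t$, each node $\tilde h_t$ with the same relative history has probability $\tilde Q(\tilde h_t)/Q(\gamma_t)$;
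\item[(ii)] given $h_t$ and $\tilde h_t$, the ledger and the imitated return $\tilde N_t$ of each token have the law that they have in $\tilde e$ given $\tilde h_t$;
\item[(iii)] the return of each token satisfies $N_t/D_t=\tilde N_t/\tilde D_t$.
\end{itemize}
\end{lemma}

The imitation is sustained by rescaling all token prices by a martingale. Every payoff is then rescaled by the same factor, and nothing on the ledger changes.

\subsection{The ticket protocol}

Fix $\varepsilon\in(0,1/3)$ and Borel functions $g_t:\Theta^{t+1}_*\to(0,\infty)$, where $\Theta^{t+1}_*$ is the $(t+1)$-fold product of $\Theta$. These functions select the security to be issued. There are three tokens, each with stock one: a \emph{ticket}, a \emph{coin} and a \emph{share}. There are two reporters per period. The \emph{forecaster} sends $f\in\Theta$ and the \emph{announcer} sends $\hat\theta\in\Theta$. Bidder $i$ sends a pair $(b_i,r_i)\in[0,\infty)\times[0,K]$.

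Let $\xi$ be a random variable with a positive density on $(0,\infty)$ that equals $c/x$ on $[K^{-2},K^2]$, for some $c>0$. Set
\[
\kappa=\E[\xi\one\{\xi<1\}],\qquad \pi=\beta\varepsilon\kappa,\qquad Z=K/\pi .
\]

\paragraph{Sales.} After receiving the messages, the protocol draws one of three formats.
\begin{itemize}
\item[(a)] With probability $\varepsilon$, it holds a \emph{calibration sale}. One of bidders 1 and 2 is chosen at random as the buyer $i$, and the other is $j$. Let $x=\xi b_j$, or $x=\xi$ if $b_j=0$. The buyer gets the object if $b_i>x$. In that case he pays $Z$ tickets with probability $\min\{x,1\}$ and nothing otherwise.
\item[(b)] With probability $\varepsilon$, it draws a bidder $i$ and a uniform price $z\in[0,K]$. The bidder gets the object for $z/\pi$ tickets if $r_i>z$.
\item[(c)] With probability $1-2\varepsilon$, it holds a second-price auction with bids $r_i$, and a price $z$ is paid as $z/\pi$ tickets. The reserve is the smallest multiple of $\varepsilon/K$ in $[0,K]$ that maximizes expected revenue, among such multiples, when bids are drawn from $\hat\theta^0$.
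\end{itemize}
Let $B_t=1$ if a payment is made in (a), and $B_t=0$ otherwise. Let $d_t$ be the number of tickets paid in (b) or (c). The announcement is $y_t=(\hat\theta_t,B_t,d_t)$.

\paragraph{Rewards.} For a standard Borel space $X$, fix a countable generating algebra $\{C_l\}_{l\geq1}$ and use the score
\[
s(\nu;x)=1-\sum_l2^{-l}\big(\nu(C_l)-\one\{x\in C_l\}\big)^2\in[0,1].
\]
The forecaster receives $\frac13 s(f^0;Kb_1)$ tickets at once, with $Kb_1$ truncated to $[1/K,K]$. One period later he receives
\[
\frac{m(f')}{3K}\sum_{k\geq1}2^{-k}s\big(f^k;f'^{<k}\big)
\]
tickets, where $f'$ is the next forecaster's message. The announcer receives $\frac13$ of a ticket if $\hat\theta=f$. Rewards come out of one newly minted ticket per period, and the remainder goes to the auctioneer.

\paragraph{Monetary policy.} All tickets paid by bidders are burned. The old ticket becomes $ZB_t$ new tickets. The old coin becomes $\phi_t$ coins and $\phi_t$ shares. The old share becomes $1-\phi_t$ coins, $1-\phi_t$ shares and $d_t$ tickets.

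To define $\phi_t$, let $a(G)\in(0,K]$ be the expected value of $\pi d_t$ when $\hat\theta^0=G$ and the $r_i$ are drawn independently from $G$. Using Lemma~\ref{lem:state}, let $w=\sum_{j\geq1}\beta^ja_j$. Given the previously announced states $\hat\gamma_{t-1}$, set
\begin{equation}\label{eq:phi}
\psi(\theta')=\frac{m(\theta')\,g_t(\hat\gamma_{t-1},\theta')}{w(\theta')},\qquad
\phi_t=\frac{\psi(\hat\theta_t)}{\sup\{\psi(\theta'):Q(\hat\theta_{t-1},\theta')>0\}} .
\end{equation}
Set $\phi_t=1$ if $t=0$ or if this formula does not give a number in $(0,1]$.

Let $k(h)$ be the expected revenue of the dollar second-price auction with the best reserve for $F_h$. This is the benchmark in Canidio (2023a), and it is optimal among all auctions when $F_h$ is regular (Myerson, 1981).

\begin{proposition}[The ticket protocol]\label{prop:ticket}
The ticket protocol has an equilibrium in every economy. In every equilibrium, almost surely:
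\begin{itemize}
\item[(i)] the ticket's price is $\pi u(h_t)$, and $\hat\theta_t=\theta(h_t)$;
\item[(ii)] the coin and the share together are worth $W(h_t)=u(h_t)w(\theta_t)$;
\item[(iii)] the coin's return satisfies
\[
\frac{N_t}{N_{t-1}}=\frac{\mu(h_t)\,g_t(\gamma_t)}{\E[\mu(h_t)\,g_t(\gamma_t)\mid h_{t-1}]} .
\]
\end{itemize}
The auctioneer's expected revenue in period $0$ is at least $(1-3\varepsilon)\sum_{t\geq0}\beta^t\,\E[k(h_t)]$.
\end{proposition}

The calibration sale drives the result. The market may respond to announcements in any way, but a buyer's payment always generates the same signal, $B_t=1$. His expected dollar cost is therefore linear in the probability of paying. If that cost is too low, he wants to raise his bid without limit, which cannot happen in equilibrium. Otherwise he bids his valuation divided by that cost, and the cost cancels out of the dollar revenue. Yesterday's ticket is a claim on this revenue, so its price is determined.

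Some open-endedness of this kind is needed. If message spaces are finite, zero prices are always part of an equilibrium: bidders then play a finite game for a free object.

\subsection{Verifiable facts and implementable securities}

A \emph{fact} at date $t$ is any function $\Phi(e,h_t)$ on $\cE$ and its date-$t$ nodes. It is \emph{verifiable} if there are an admissible protocol and a function of the ledger up to $t$ that equals $\Phi(e,h_t)$ almost surely, in every equilibrium of every $e\in\cE$.

\begin{proposition}[Facts]\label{prop:facts}
For every class $\cE$, a fact is verifiable if and only if it depends on $(e,h_t)$ only through the relative history $\gamma_t$. The ticket protocol verifies all such facts at once.
\end{proposition}

A \emph{security} specifies, for each $e\in\cE$, a positive martingale $N^e(h_t)$ that starts at one. It is \emph{implementable} if some admissible protocol has a token whose return is $N^e$ almost surely, in every equilibrium of every $e\in\cE$.

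\begin{proposition}[Securities]\label{prop:sec}
If a security is implementable, there are functions $g_t$, common to all $e\in\cE$, such that
\begin{equation}\label{eq:sec}
N^e(h_t)=D_t\,g_t(\gamma_t).
\end{equation}
Conversely, if \eqref{eq:sec} holds with Borel functions $g_t$, the ticket protocol implements the security.
\end{proposition}

The Borel requirement is automatic when $\cE$ is countable. Subject to it, a stablecoin exists exactly when the cumulative surprise $D_t$ is verifiable.

\subsection{Discussion: are tokens equity?}

Canidio (2023a) finds that tokens act like equity, and argues that they cannot replicate other contingent payments. Proposition~\ref{prop:sec} identifies when this limitation holds for every monetary policy.

Take his environment, with a fixed distribution $F$, and multiply all date-$t$ valuations by $\eta_1\cdots\eta_t$, where the $\eta_s$ are i.i.d., positive and of mean one. The relative state is constant and $D_t=\eta_1\cdots\eta_t$. The only implementable security is then $D_t$, which is the return on a claim to all future expected revenues. No number of tokens and no supply rule can produce debt or a floor.

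At the other extreme, suppose that the designer knows the economy and that the successors of each node have distinct relative states. Then every security is implementable. The constraint on tokens is thus one of information, and it binds for shocks that rescale present and future demand alike.

\section{Stablecoins}

I measure the instability of a token by its \emph{loss}
\[
L_T=-\E[\log N_T]\in[0,\infty].
\]
The loss is zero exactly when $N_T=1$ almost surely. When one-period returns are close to one, it is about half their accumulated variance.

A \emph{forecast} $q$ assigns to each relative history arising in $\cE$ a probability distribution $q(\cdot|\gamma_t)$ over the finitely many $\theta'$ with $Q(\theta_t,\theta')>0$. Let $q(\gamma_T)$ be the product of these probabilities along $\gamma_T$. Define the \emph{forecast error} and the \emph{hidden risk} by
\[
\mathrm{KL}_T(e,q)=\E\left[\log\frac{P(\gamma_T)}{q(\gamma_T)}\right],\qquad
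I_T(e)=\E\left[\log\frac{P(h_T|\gamma_T)}{Q(h_T|\gamma_T)}\right],
\]
with probabilities and expectations taken in $e$. Both are nonnegative. The first is the expected excess code length when $q$ is used to compress the relative history. The second measures the demand surprises that the relative history does not reveal.

\begin{proposition}[The most stable coin]\label{prop:loss}
Fix a class $\cE$ and a horizon $T$.
\begin{itemize}
\item[(i)] For every admissible protocol and each of its tokens, there is a forecast $q$ such that every $e\in\cE$ has an equilibrium with $L_T\geq I_T(e)+\mathrm{KL}_T(e,q)$.
\item[(ii)] For every positive Borel forecast $q$, there is a ticket protocol whose coin has $L_T=I_T(e)+\mathrm{KL}_T(e,q)$ in every equilibrium of every $e\in\cE$, at all horizons at once.
\end{itemize}
\end{proposition}

Let $L_T^*(\cE)$ be the infimum, over admissible protocols and their tokens, of the supremum of $L_T$ over economies and equilibria. When the economies in $\cE$ share their initial relative state, the proposition gives
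\begin{equation}\label{eq:minimax}
L_T^*(\cE)=\inf_q\ \sup_{e\in\cE}\ \big[I_T(e)+\mathrm{KL}_T(e,q)\big].
\end{equation}

Say that an economy has \emph{transitory shocks} if, for every node $h$ and successor $h'$,
\[
\frac{\E[\mu(h_T)\mid h']}{\E[\mu(h_T)\mid h]}\to1\quad\text{as }T\to\infty .
\]
For example, $F_h$ may follow any finite, irreducible and aperiodic Markov chain around any deterministic trend.

\begin{corollary}[Transitory shocks]\label{cor:trans}
There is one protocol, depending only on $n$, $\beta$, $K$ and $\varepsilon$, whose coin is a stablecoin in every equilibrium of every economy with transitory shocks. The coin's market value at $h$ is $\beta\min_{h'}W(h')$. The ledger reveals the dollar price of every token up to one constant, fixed at date $0$.
\end{corollary}

The idea is that expected demand in the distant future does not move. When it rises in ticket units, the ticket must have fallen in dollars. The coin is also as large as possible: its value is the largest riskless claim that tomorrow's coin and share can back.

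Next, let $\mathcal{M}_d$ be the class of economies whose nodes are the paths of a $d$-state Markov chain with positive transition probabilities, and in which:
\begin{itemize}
\item the law $G_s$ of $v/u(h)$ depends only on the current state $s$ and differs across states;
\item the growth rate $u(h')/u(h)$ depends only on the transition $(s,s')$.
\end{itemize}
Shocks may now be permanent, but each one leaves a trace in the relative state.

\begin{corollary}[Unknown Markov growth]\label{cor:markov}
For $d\geq2$,
\[
L_T^*(\mathcal{M}_d)=\Big(\frac{d(d-1)}{2}+o(1)\Big)\log T ,
\]
and one protocol attains this rate for all $T$.
\end{corollary}

Finally, let $\eta$ be positive, with mean one and finitely many values. Form $e^\eta$ from $e$ by multiplying date-$t$ valuations by $\eta_1\cdots\eta_t$, where the $\eta_s$ are publicly observed copies of $\eta$, independent of each other and of $e$.

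\begin{corollary}[Hidden permanent shocks]\label{cor:perm}
For every $e$, $L_T^*(\{e^\eta\})\geq T\,\E[-\log\eta]$. If $e$ has transitory shocks, equality holds, and the protocol of Corollary~\ref{cor:trans} attains it.
\end{corollary}

Unless $\eta$ is constant, the bound is positive and no stablecoin exists. When $e$ has transitory shocks, a designer who knows $e$ and the law of $\eta$ does no better than one who knows neither.

\section{Extension: reporters who hold tokens}\label{sec:ext}

A standard concern with oracles is that a reporter may lie to benefit his portfolio. Suppose that each reporter holds an arbitrary portfolio, between zero and the entire stock of each token, and adds its value to his payoff. Amend the ticket protocol so that, if $\hat\theta\neq f$, the announcer pays the auctioneer
\[
\frac K\pi\sum_{j\geq0}\beta^jm_{j+1}(f)
\]
tickets, or nothing if the series diverges.

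\begin{proposition}\label{prop:stakes}
Proposition~\ref{prop:ticket} holds for the amended protocol, whatever the reporters hold. The fine is never paid in equilibrium.
\end{proposition}

The division of labor explains the result. The forecaster's incentives are delicate, but his message affects nothing public. The announcer's message moves prices, but it can be checked against the forecaster's.

\section{Conclusions}

Without an oracle, a protocol can learn the relative history and nothing more. This is enough to run an almost optimal auction and, when demand shocks are transitory, to issue an exact stablecoin. Under hidden permanent shocks, every protocol has an equilibrium in which its tokens carry that risk. Outside information is needed for these shocks, and in the economies of Corollary~\ref{cor:perm} with a transitory base it is needed for nothing else.

The ticket protocol establishes what is possible and is not meant as a practical design. It uses infinite-dimensional messages and unbounded bids. It also assumes that the economy is common knowledge, that participants do not collude, and that bidders hold no tokens when they bid. The dollar enters the model as the unit in which agents are risk neutral and discount at a known rate. How much survives collusion, dispersed information or risk premia remains open.

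\appendix

\section{Mathematical derivations}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
(i) Define $Q(\theta,\theta')=\inf_{k\geq1}\theta^k(\{\theta'^{<k}\})$. It is Borel because $(\nu,x)\mapsto\nu(\{x\})$ is Borel. Finitely many distinct $\theta'$ have distinct initial segments of some common length, so the sum over $\theta'$ is at most one. If $\theta=\theta(h)$, the $k$-th term is the $Q(\cdot|h)$-probability that $\theta^{<k}(h')=\theta'^{<k}$. It decreases to the probability that $\theta(h')=\theta'$.

(ii) Let $a_0(\theta)=a(\theta^0)$ and $a_{j+1}(\theta)=\int(a_j/m)\,d\theta^{j+1}$. This is well defined because $a_j$ depends only on $\theta^0,\dots,\theta^j$. The claim follows by induction from
\[
P(h'|h)\,u(h')=u(h)\,\frac{Q(h'|h)}{m(\theta(h'))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:imit}]
Split each sunspot of $e$ into two independent uniform variables. The first serves as the sunspot of $\tilde e$. The second is used to draw $\tilde h_t$, as follows. Start at the root of $\tilde e$. Suppose that the current nodes $h$ and $\tilde h$ both have relative state $\theta$, and that $e$ moves to $h'$ with relative state $\theta'$. Draw a successor $\tilde h'$ of $\tilde h$ among those with relative state $\theta'$, with probability
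\[
\tilde Q(\tilde h'|\tilde h)/Q(\theta,\theta').
\]
By Lemma~\ref{lem:state}(i), the denominator is positive and these probabilities sum to one. Multiplying along the path gives (i). The node $\tilde h_t$, the simulated sunspots and the actual ledger form a public history $\tilde H_t$ of $\tilde e$, which is a function of $H_t$.

Let $\lambda_t=u(h_t)/\tilde u(\tilde h_t)$. Since the two nodes have the same $\theta^0$, the variable $v/\lambda_t$ has law $\tilde F_{\tilde h_t}$, and $\lambda_t=\mu(h_t)/\tilde\mu(\tilde h_t)$. Let each reporter play as at $\tilde H_t$. Let a bidder with valuation $v$ play as the valuation $v/\lambda_t$ does at $\tilde H_t$. Set
\[
p(H_t,y_t)=\lambda_t\,\tilde p(\tilde H_t,y_t).
\]
Relative prices are unchanged. Hence, given the two paths, the simulated sunspots, the messages and the ledger evolve as in $\tilde e$. This gives (ii), with $\tilde N_t$ computed at the prices $\tilde p$.

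For a successor $\tilde h'$ of $\tilde h=\tilde h_t$ with relative state $\theta'$,
\begin{align*}
\E\big[\lambda_{t+1}\one\{\tilde h_{t+1}=\tilde h'\}\mid H_t\big]
&=\sum_{h':\,\theta(h')=\theta'}P(h'|h)\,\frac{\mu(h')}{\tilde\mu(\tilde h')}\,\frac{\tilde Q(\tilde h'|\tilde h)}{Q(\theta,\theta')}\\
&=u(h)\,\frac{\tilde Q(\tilde h'|\tilde h)}{\tilde\mu(\tilde h')}
=\lambda_t\,\tilde P(\tilde h'|\tilde h).
\end{align*}
Therefore, for any payoff $X$ determined by the imitated play up to $t+1$, the expectation of $\lambda_{t+1}X$ given the play up to $t$ is $\lambda_t$ times the corresponding expectation of $X$ in $\tilde e$. This holds at every history and after every message.

It follows that each participant's expected payoff from each message is $\lambda_t$ times his payoff in $\tilde e$, which gives (E1). Both sides of (E2) are multiplied by $\lambda_t$. By iteration, so is the expression in (E3). We thus have an equilibrium.

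Finally, $N_t=\tilde N_t\lambda_t/\lambda_0$, and
\[
\frac{\lambda_s}{\lambda_{s-1}}=\frac{\mu(h_s)/u(h_{s-1})}{\tilde\mu(\tilde h_s)/\tilde u(\tilde h_{s-1})}.
\]
Hence $\lambda_t/\lambda_0=D_t/\tilde D_t$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ticket}]
The rules are Borel. The only point to check is the supremum in \eqref{eq:phi}. By the Lusin--Novikov theorem (Kechris, 1995, Theorem 18.10), a Borel set with countable sections has a Borel projection. By Lemma~\ref{lem:state}(i), the set of $\theta'$ with $Q(\theta,\theta')>0$ is countable, so the supremum is Borel.

Fix an equilibrium. Write $p^{\mathrm{tk}}$, $p^{\mathrm{co}}$ and $p^{\mathrm{sh}}$ for the three prices. Steps 1 to 4 apply at every public history.

\medskip\noindent\emph{Step 1: the ticket's price.} Fix $H_t$, with node $h$. The announcement and a bidder's outcome depend only on the $b$'s in format (a). They depend only on the $r$'s and $\hat\theta$ in formats (b) and (c). A bidder's payoff is thus a term in $b_i$ plus a term in $r_i$, and each is maximized separately.

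When a payment is made in (a), the announcement is $(\hat\theta,1,0)$. Given $H_t$, the message $\hat\theta$ is independent of the bidders' valuations and messages and of the protocol's draws. The expected dollar cost of the payment is therefore a constant,
\[
C=Z\,\E\big[p^{\mathrm{tk}}(H_t,(\hat\theta,1,0))\mid H_t\big],
\]
which is finite by (E1). For bidder $i\in\{1,2\}$ with valuation $v$, the term in $b_i$ is
\[
\frac\varepsilon2\,\E\big[(v-C\min\{x,1\})\,\one\{x<b_i\}\big].
\]
Whatever the other bidder does, $x$ is independent of $v$, has no atoms, and gives positive probability to every interval in $(0,\infty)$.

If $v>C$, this expression is strictly increasing in $b_i$ and has no maximizer. Hence $v\leq C$ almost surely, and $v<C$ almost surely because $F_h$ is atomless. In particular $C>0$. For $v<C$, the factor $v-C\min\{x,1\}$ is positive when $x<v/C$ and negative when $x>v/C$. The unique maximizer is $b_i=v/C<1$.

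Thus a sale occurs when $\xi v_j<v_i$, and its expected dollar price is $Cx=\xi v_j$. For $z\in[K^{-2},K^2]$, the choice of density gives $\E[\xi\one\{\xi<z\}]=\kappa+c(z-1)$. By \eqref{eq:ass}, $v_i/v_j$ lies in this interval. Given the valuations, the expected dollar payment is then $\kappa v_j+c(v_i-v_j)$, whose mean is $\kappa\mu(h)$. Therefore
\[
\E[ZB_t\,p^{\mathrm{tk}}_t\mid H_t]=\varepsilon\kappa\,\mu(h_t).
\]
This holds at every history. Applying it at $t+1$ in (E2) gives, after every announcement,
\[
p^{\mathrm{tk}}_t=\beta\varepsilon\kappa\,\E[\mu(h_{t+1})\mid h_t]=\pi u(h_t).
\]
In turn $C=Ku(h_t)$, so $Kb_1=v_1/u(h_t)$ has law $\theta^0(h_t)$.

\medskip\noindent\emph{Step 2: the forecaster.} If $x$ has law $\nu^*$, then
\[
\E[s(\nu^*;x)]-\E[s(\nu;x)]=\sum_l2^{-l}\big(\nu(C_l)-\nu^*(C_l)\big)^2,
\]
which is positive unless $\nu=\nu^*$. The message $f$ affects no announcement and no price. It therefore does not affect the law of $f'$. By Step 1, the forecaster's payoff at node $h$ is
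\[
\frac{\pi u(h)}3\,\E[s(f^0;Kb_1)]+\frac{\beta\pi}{3K}\sum_{k\geq1}2^{-k}\,\E\big[u(h')\,m(f')\,s(f^k;f'^{<k})\big].
\]
Each term involves a different coordinate of $f$, and $\Theta$ is a product space. A best response must maximize every term.

The first term gives $f^0=\theta^0(h)$ almost surely, at every history. Suppose that $f^{<k}=\theta^{<k}(h)$ almost surely at every history, for some $k\geq1$. Then $u(h')m(f')=\mu(h')$, and the $k$-th term is a positive multiple of
\[
\sum_{h'}Q(h'|h)\,s\big(f^k;\theta^{<k}(h')\big).
\]
Its unique maximizer is $f^k=\theta^k(h)$. By induction, $f=\theta(h)$ almost surely.

\medskip\noindent\emph{Step 3: the announcer and the bidders.} The announcer earns $\pi u(h)/3$ if $\hat\theta=\theta(h)$ and nothing otherwise. This proves (i). In formats (b) and (c), a price $z$ costs $zu(h)$ dollars. The bid $r_i=v_i/u(h)$ is weakly dominant in (c) and uniquely optimal in (b), so it is played almost surely. Hence
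\[
\E[d_t\,p^{\mathrm{tk}}_t\mid H_t]=u(h_t)\,a(\theta^0_t).
\]

\medskip\noindent\emph{Step 4: the coin and the share.} Let $S_t=p^{\mathrm{co}}_t+p^{\mathrm{sh}}_t$. Adding (E2) for the two tokens removes $\phi_{t+1}$:
\[
S_t=\beta\,\E[S_{t+1}+d_{t+1}p^{\mathrm{tk}}_{t+1}\mid H_t,y_t].
\]
Iterating and using (E3), Step 3 and Lemma~\ref{lem:state}(ii) gives $S_t=u(h_t)w(\theta_t)=W(h_t)$. This is positive, and it is finite by \eqref{eq:ass}. This proves (ii).

\medskip\noindent\emph{Step 5: the coin's return.} On the equilibrium path $\hat\gamma_t=\gamma_t$. The supremum in \eqref{eq:phi} then runs over the relative states of the finitely many successors of $h_{t-1}$. It is a positive number $1/\alpha$ determined by $h_{t-1}$. The old coin is worth
\[
\phi_tW(h_t)=\alpha\,u(h_t)\,m(\theta_t)\,g_t(\gamma_t)=\alpha\,\mu(h_t)\,g_t(\gamma_t).
\]
By (E2), $p^{\mathrm{co}}_{t-1}$ is $\beta$ times the expectation of this value, which proves (iii).

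\medskip\noindent\emph{Step 6: revenues.} Rounding the best dollar reserve down to the grid lowers it by at most $\varepsilon u(h)/K$. This lowers revenue by at most the same amount at every valuation profile. Since $k(h)\geq u(h)/K$,
\[
u(h)\,a(\theta^0(h))\geq(1-2\varepsilon)(1-\varepsilon)\,k(h)\geq(1-3\varepsilon)\,k(h).
\]
In period $0$ the auctioneer receives and sells at least $d_0$ tickets, the coin and the share. Their expected value is $\sum_{t\geq0}\beta^t\,\E[u(h_t)a(\theta_t^0)]$.

\medskip\noindent\emph{Step 7: existence.} At every history, let $b_i=v_i/(Ku(h_t))$, $r_i=v_i/u(h_t)$ and $f=\hat\theta=\theta(h_t)$. After every announcement, set
\[
p^{\mathrm{tk}}_t=\pi u(h_t),\qquad
p^{\mathrm{co}}_t=\beta\,\E[\phi_{t+1}W(h_{t+1})\mid H_t,y_t],\qquad
p^{\mathrm{sh}}_t=W(h_t)-p^{\mathrm{co}}_t .
\]
The share's price is nonnegative because $\phi_{t+1}\leq1$ and $\beta\,\E[W(h_{t+1})|h_t]\leq W(h_t)$. Transfers are bounded. The computations in Steps 1 to 4 verify (E1) and (E2), and \eqref{eq:ass} gives (E3).
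\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:facts}]
By Proposition~\ref{prop:ticket}, the ticket protocol writes $\gamma_t$ on the ledger, which proves sufficiency.

For necessity, suppose that a protocol verifies $\Phi$, and let $(e,h_t)$ and $(\tilde e,\tilde h_t)$ have the same relative history. Take an equilibrium of $\tilde e$ and apply Lemma~\ref{lem:imit}. In the resulting equilibrium of $e$, the pair $(h_t,\tilde h_t)$ has positive probability. Conditional on it, the ledger has the same law as in $\tilde e$ given $\tilde h_t$. Under this law, the verifying function equals both $\Phi(e,h_t)$ and $\Phi(\tilde e,\tilde h_t)$ almost surely. The two values coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sec}]
For necessity, use the same construction. Conditional on $(h_t,\tilde h_t)$, we have $N_t=N^e(h_t)$ and $\tilde N_t=N^{\tilde e}(\tilde h_t)$ almost surely. By Lemma~\ref{lem:imit}(iii), $N^e(h_t)/D_t=N^{\tilde e}(\tilde h_t)/\tilde D_t$. This ratio therefore depends only on $\gamma_t$.

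For sufficiency, replace $g_t$ by one wherever it is not positive, and use these functions in the ticket protocol. Given $h_{t-1}$, the quantity $\mu(h_t)g_t(\gamma_t)$ is proportional to $D_tg_t(\gamma_t)=N^e(h_t)$. By Proposition~\ref{prop:ticket}(iii) and the martingale property, $N_t/N_{t-1}=N^e(h_t)/N^e(h_{t-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss} and of \eqref{eq:minimax}]
Since $D_T=Q(h_T)/P(h_T)$, any nonnegative $q$ satisfies
\begin{equation}\label{eq:chain}
-\E\left[\log\frac{D_T\,q(\gamma_T)}{Q(\gamma_T)}\right]
=\E\left[\log\frac{P(h_T|\gamma_T)\,P(\gamma_T)}{Q(h_T|\gamma_T)\,q(\gamma_T)}\right]
=I_T(e)+\mathrm{KL}_T(e,q).
\end{equation}

(i) For each relative state that occurs at a root in $\cE$, choose one economy $\tilde e\in\cE$ with that root state and one of its equilibria. For relative histories starting at that state, define
\[
q_0(\gamma)=\tilde\E[\tilde N_T\,\one\{\gamma_T=\gamma\}].
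\]
These numbers sum to at most one. Choose a probability distribution $q\geq q_0$ on the same finite set of histories. Its conditional probabilities define a forecast.

Given $e\in\cE$, imitate the equilibrium chosen for its root state. By Lemma~\ref{lem:imit}, summing over the nodes $\tilde h_T$ with relative history $\gamma_T$,
\[
\E[N_T\mid h_T]=D_T\sum_{\tilde h_T}\frac{\tilde Q(\tilde h_T)}{Q(\gamma_T)}\,
\frac{\tilde P(\tilde h_T)}{\tilde Q(\tilde h_T)}\,\tilde\E[\tilde N_T\mid\tilde h_T]
=\frac{D_T\,q_0(\gamma_T)}{Q(\gamma_T)}\leq\frac{D_T\,q(\gamma_T)}{Q(\gamma_T)} .
\]
Jensen's inequality and \eqref{eq:chain} give the bound.

(ii) Take $g_t(\gamma_t)=q(\gamma_t)/Q(\gamma_t)$ where this is a positive number, and $g_t=1$ elsewhere. By Lemma~\ref{lem:state}(i), $D_tg_t(\gamma_t)$ is a positive martingale starting at one in every $e\in\cE$. Proposition~\ref{prop:sec} implements it, and \eqref{eq:chain} gives its loss.

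For \eqref{eq:minimax}, only countably many relative histories follow a given root state, so every forecast is Borel. Mixing $q$ with weight $\delta$ with a positive distribution on the histories of length $T$ raises $\mathrm{KL}_T$ by at most $-\log(1-\delta)$. Positive forecasts therefore achieve the same infimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
By Lemma~\ref{lem:state}(ii), in an economy with transitory shocks,
\[
\frac{m_{j+1}(\theta_{t-1})}{m_j(\theta_t)}
=\frac{u(h_t)}{u(h_{t-1})}\cdot\frac{\E[\mu(h_{t+j})\mid h_{t-1}]}{\E[\mu(h_{t+j})\mid h_t]}
\longrightarrow\frac{u(h_t)}{u(h_{t-1})}\quad\text{as }j\to\infty .
\]
Hence
\[
D_t=\prod_{s=1}^t m(\theta_s)\,\lim_{j\to\infty}\frac{m_{j+1}(\theta_{s-1})}{m_j(\theta_s)} .
\]
The right side is a Borel function of $\gamma_t$ that does not depend on the economy. Let $g_t$ be its reciprocal where it is defined, positive and finite, and let $g_t=1$ elsewhere. Proposition~\ref{prop:sec} gives $N_t=1$.

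The coin's payoff $\phi_{t+1}W(h')$ is then the same at every successor $h'$. Since $\phi_{t+1}\leq1$, with equality at some successor, that payoff is $\min_{h'}W(h')$. Finally, $\gamma_t$ determines $u(h_t)/u(h_0)$, and hence the ticket's price up to the constant $u(h_0)$. The recorded relative prices give the other two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
In $\mathcal{M}_d$, $Q(h'|h)$ depends only on the transition $(s,s')$. Hence $\theta(h)$ depends only on $s$, and it determines $s$ because the $G_s$ are distinct. The relative history determines the node, so $I_T=0$.

\emph{Upper bound.} Let $n(\theta,\theta')$ count past transitions from $\theta$ to $\theta'$, and let $n(\theta)$ count all past transitions out of $\theta$. Use the Borel forecast
\[
q(\theta'|\gamma_t)=\frac{n(\theta_t,\theta')+1/2}{n(\theta_t)+d/2}.
\]
Krichevsky and Trofimov (1981) give the following bound for this rule. For any sequence of length $l$ over $d$ letters, its probability under any i.i.d.\ law is at most $c_d(l+1)^{(d-1)/2}$ times the probability that the rule assigns to it, where $c_d$ depends only on $d$. Apply this to the $d$ sequences of states that follow a visit to each given state. We obtain $\mathrm{KL}_T\leq\frac{d(d-1)}2\log(T+1)+d\log c_d$ on all of $\mathcal{M}_d$. Proposition~\ref{prop:loss}(ii) concludes.

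\emph{Lower bound.} Fix distinct atomless laws $G_s$ on $[1,K]$ with means $\bar G_s$, a positive stochastic matrix $Q^*$, and an initial state. For any positive stochastic matrix $P$, set $u(h_0)=1$ and
\[
\frac{u(h')}{u(h)}=\frac{Q^*(s,s')}{P(s,s')\,\bar G_{s'}},
\]
and let $F_h$ be $G_s$ scaled by $u(h)$. Then $\sum_{h'}P(h'|h)\mu(h')=u(h)$, as required. Moreover $\E[u(h_t)]\leq1$, so \eqref{eq:ass} holds. All these economies have $Q=Q^*$ and hence the same relative states. By Proposition~\ref{prop:loss}(i), it suffices to bound $\sup_P\mathrm{KL}_T$ from below for an arbitrary $q$. The following counting argument is standard.

Fix $\delta\in(0,1/2)$ and let $\sigma=T^{-1/2+\delta}$. Consider the matrices whose entries are all at least $1/(2d)$ and whose first $d-1$ columns consist of multiples of $\sigma$. Their number $J$ is at least a positive constant times $\sigma^{-d(d-1)}$ for large $T$.

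Under each such $P$, every state is visited at least $T/(4d)$ times with probability tending to one, uniformly in $P$. Also, $n(s,s')-P(s,s')n(s)$ is a martingale with variance at most $T$. By Chebyshev's inequality, the event $E_P$ that all empirical transition frequencies are within $\sigma/3$ of $P$ has probability $1-o(1)$, uniformly in $P$. The events $E_P$ are disjoint, so one of them has $q(E_P)\leq1/J$. For that $P$,
\[
\mathrm{KL}_T\geq P(E_P)\log\frac1{q(E_P)}-\log2\geq(1-o(1))\Big(\frac12-\delta\Big)d(d-1)\log T .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Both $\mu$ and $u$ are multiplied by $\eta_1\cdots\eta_t$, so $\theta^0$ is unchanged. The $Q$-probability of the successor $(h',\eta)$ is $Q(h'|h)\Pr(\eta)\,\eta$. Summing over $\eta$ and using induction on $k$ shows that every $\theta^k$ is unchanged. It follows that
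\[
I_T(e^\eta)=I_T(e)+T\,\E[-\log\eta],
\]
and Proposition~\ref{prop:loss}(i) gives the lower bound.

If $e$ has transitory shocks, the functions $g_t$ of Corollary~\ref{cor:trans} equal the reciprocal of the cumulative surprise of $e$. The cumulative surprise of $e^\eta$ is that of $e$ times $\eta_1\cdots\eta_t$. By Proposition~\ref{prop:sec}, the coin's return in $e^\eta$ is $\eta_1\cdots\eta_t$, whose loss is $T\,\E[-\log\eta]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stakes}]
Step 1 of the proof of Proposition~\ref{prop:ticket} does not use the reporters' incentives. Step 2 is unchanged, because the forecaster's message affects neither announcements nor prices, and so does not affect the value of his portfolio. Thus $f=\theta(h_t)$.

Consider the announcer. The value $ZB_t\pi u(h_t)$ of the old ticket does not depend on his message. At any date $s$ and after any messages, $d_sp^{\mathrm{tk}}_s\leq Ku(h_s)$. By (E2) and (E3), the old coin and the old share together are worth at most
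\[
K\sum_{j\geq0}\beta^j\,\E[u(h_{t+j})\mid h_t]=Ku(h_t)\sum_{j\geq0}\beta^jm_{j+1}(\theta_t),
\]
whatever he announces. This bounds the gain on his portfolio from a false announcement, and it equals the dollar value of the fine. A false announcement also forfeits his reward, so $\hat\theta=\theta(h_t)$ is his unique best response. The rest of the proof, including existence, is unchanged.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Incomplete information. Working paper.
\item Alvarez, F. and U. Jermann (2005). Using asset prices to measure the persistence of the marginal utility of wealth. \emph{Econometrica} 73, 1977--2016.
\item Becker, G., M. DeGroot, and J. Marschak (1964). Measuring utility by a single-response sequential method. \emph{Behavioral Science} 9, 226--232.
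\item Bergemann, D., S. Morris, and S. Takahashi (2017). Interdependent preferences and strategic distinguishability. \emph{Journal of Economic Theory} 168, 329--371.
\item Bissias, G., B. Levine, and D. Thibodeau (2019). Greedy but cautious: Conditions for miner convergence to resource allocation equilibrium. arXiv:1907.09883.
\item Borovi\v{c}ka, J., L. Hansen, and J. Scheinkman (2016). Misspecified recovery. \emph{Journal of Finance} 71, 2493--2544.
\item Buterin, V. (2014). The search for a stable cryptocurrency. Ethereum Foundation blog.
\item Caillaud, B. and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design} 9, 127--143.
\item Canidio, A. (2023a). Auctions with tokens: Monetary policy as a mechanism design choice. arXiv preprint.
\item Canidio, A. (2023b). Financial bubbles in infinitely repeated auctions with tokens. \emph{AEA Papers and Proceedings} 113, 263--267.
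\item Chambers, C. and N. Lambert (2021). Dynamic belief elicitation. \emph{Econometrica} 89, 375--414.
\item d'Avernas, A., V. Maurin, and Q. Vandeweyer (2022). Can stablecoins be stable? Working paper; published in \emph{Management Science}, doi:10.1287/mnsc.2024.06992.
\item Davisson, L. (1983). Minimax noiseless universal coding for Markov sources. \emph{IEEE Transactions on Information Theory} 29, 211--215.
\item Garratt, R. and C. Monnet (2023). An impossibility theorem on truth-telling in fully decentralised systems. BIS Working Paper 1117.
\item Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kelly, J. (1956). A new interpretation of information rate. \emph{Bell System Technical Journal} 35, 917--926.
\item Krichevsky, R. and V. Trofimov (1981). The performance of universal encoding. \emph{IEEE Transactions on Information Theory} 27, 199--207.
\item Mertens, J.-F. and S. Zamir (1985). Formulation of Bayesian analysis for games with incomplete information. \emph{International Journal of Game Theory} 14, 1--29.
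\item Molinet, K. and A. Filos-Ratsikas (2026). A theoretical approach to stablecoin design via price windows. arXiv:2602.15981.
\item Mueller-Frank, M. and S. Xiong (2025). On the robustness of blockchain-based oracle mechanisms. Working paper.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\item Ross, S. (2015). The recovery theorem. \emph{Journal of Finance} 70, 615--648.
\item Roth, A. and M. Malouf (1979). Game-theoretic models and the role of information in bargaining. \emph{Psychological Review} 86, 574--594.
\item Sams, R. (2014). A note on cryptocurrency stabilisation: Seigniorage shares. Working paper.
\item Schervish, M., T. Seidenfeld, and J. Kadane (1990). State-dependent utilities. \emph{Journal of the American Statistical Association} 85, 840--847.
\end{list}

\end{document}
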